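\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SA}{\texttt{SA}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A $(1-\eps)$-Approximation for Max-Cut on Interval and Cocomparability Graphs using LP Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Max-Cut on interval graphs was proved $\mathbf{NP}$-hard in 2021, more than three decades after Johnson listed it as open. The question whether it has a polynomial time approximation scheme (PTAS) remained. The best previous guarantee exceeds the Goemans--Williamson constant $0.878\ldots$ by about $10^{-34}$.

We show that $O(1/\eps^6)$ rounds of the Sherali--Adams hierarchy give a $(1-\eps)$-approximation, and hence a deterministic PTAS. This holds for all cocomparability graphs, which include interval, permutation and trapezoid graphs, and for circular-arc graphs. It extends to arbitrary constraints on the edges. For graphs of bounded mim-width we obtain a quasi-polynomial time scheme that does not need a decomposition. Our rounding adapts the method of Levey and Rothvoss for precedence-constrained scheduling: we assign the vertices to a binary family of intervals and condition on a few of them to remove the dependence between top and bottom.
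\end{abstract}

\section{Introduction}

In 1985, Johnson~\cite{Joh85} tabulated the complexity of the basic graph problems on restricted graph classes. One of the longest-lived gaps in his table concerns the following problem: we are given $n$ intervals on a line, and we want to color them red and blue so that as many intersecting pairs as possible receive different colors. This is \emph{Max-Cut on interval graphs}. Adhikary, Bose, Mukherjee and Roy~\cite{ABMR21} proved in 2021 that it is $\mathbf{NP}$-hard. Soon afterwards de Figueiredo, de Melo, Oliveira and Silva~\cite{FMOS23} did the same for permutation graphs. Both classes consist of \emph{cocomparability graphs}, in which the vertices are the elements of a partial order and the edges are the incomparable pairs.

Much less is known about approximation. For general graphs, Goemans and Williamson~\cite{GW95} achieve the ratio $\alpha_{GW}\approx 0.878$, which is optimal under the unique games conjecture~\cite{KKMO07}. Ahn, DeHaan, Kim and Lee~\cite{ADKL25} were able to beat this ratio on interval graphs, by an additive $10^{-34}$. They also showed that on split graphs there is no PTAS under the small set expansion hypothesis. To our knowledge, it has been open whether interval graphs admit a PTAS, and no ratio above $\alpha_{GW}$ was known for cocomparability graphs.

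The known approximation schemes for Max-Cut come from two sources. Dense graphs are handled by sampling~\cite{AKK99,Fer96}. Planar graphs and their relatives are handled by deleting a few edges so that the treewidth becomes bounded~\cite{Bak94}. The two ideas can be combined for unit disk graphs, and thus for intervals of equal length~\cite{JKLS05}, and both are captured by the pliability framework of Romero, Wrochna and \v{Z}ivn\'y~\cite{RWZ23}. The difficulty with general intervals is that all length scales can matter at once. For example, take all dyadic subintervals of $\{1,\ldots,N\}$ and charge each edge to its longer interval. Then each of about $\log N$ lengths accounts for $\Theta(N)$ edges. The graph is far from dense, and its treewidth remains unbounded after deleting any small fraction of the edges. Nonner's PTAS for Densest $k$-Subgraph~\cite{Non16} is an earlier example of a quadratic objective that can be handled on general interval graphs.

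The natural linear program for Max-Cut has a distribution $\mu_v$ over colors for each vertex and a distribution $\mu_{uv}$ for each edge, with matching marginals. It can claim that every edge is cut, so its integrality gap on cliques tends to $2$. The Sherali--Adams hierarchy~\cite{SA90} strengthens it with joint distributions for all sets of $r$ vertices. On general graphs the gap stays close to $2$ even for polynomially large $r$~\cite{CMM09}. On dense graphs, constant $r$ suffices~\cite{FK07,YZ14}. The reason, made explicit by Barak, Raghavendra and Steurer~\cite{BRS11} and by Raghavendra and Tan~\cite{RT12}, is that conditioning on a few random variables makes a \emph{typical pair} of variables almost independent. In a sparse graph this says nothing about a typical \emph{edge}.

Levey and Rothvoss~\cite{LR16} found a way to use conditioning at many scales, in the context of scheduling unit jobs with precedence constraints. They let each job be owned by an interval of a binary laminar family. They condition on a few variables until the jobs owned by the top intervals have little dependence, give up a small middle range, and recurse on the bottom intervals with independent copies of the LP solution. We carry this plan over to Max-Cut. Throughout the paper, $\log$ has base $2$ and information is measured with the natural logarithm.

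\subsection{Our Contribution}

We work with an arbitrary \emph{2-CSP}. It consists of a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, an alphabet $[q]=\{1,\ldots,q\}$ with $q\ge2$, and a payoff $f_{uv}:[q]^2\to[0,1]$ for each edge. The goal is to maximize $\val(x):=\sum_{uv\in E}f_{uv}(x_u,x_v)$ over $x\in[q]^V$. We write $OPT$ for the maximum.

\begin{theorem}\label{thm:main}
For a 2-CSP on a cocomparability graph or a circular-arc graph, one can deterministically find an assignment of value at least $OPT-\eps m$ in time $(nq)^{O(r)}$, where $r=O(\log(q)/\eps^6)$. In particular, Max-Cut on these graphs has a $(1-\eps)$-approximation in time $n^{O(1/\eps^6)}$.
\end{theorem}

The second sentence follows from the first because a maximum cut has at least $m/2$ edges. In the same way we get a PTAS for Max-$q$-Cut, for Max-DiCut on any orientation of such a graph, and for every 2-CSP over a fixed alphabet in which each edge carries a satisfiable predicate. Arbitrary edge weights cannot be allowed, since the complete graph is an interval graph.

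Interval and permutation graphs also have bounded \emph{mim-width}~\cite{Vat12,BV13}. This parameter, defined in Section~\ref{sec:mim}, is bounded on many further classes, including convex graphs, $k$-polygon graphs and graphs of bounded clique-width. It is unbounded on cocomparability graphs~\cite{KKST17}. A recursive version of our rounding covers all of these bounded classes in quasi-polynomial time.

\begin{theorem}\label{thm:mim}
Given $w\ge1$ and a 2-CSP on a graph of mim-width at most $w$, a randomized algorithm finds an assignment of expected value at least $OPT-\eps m$ in time $(nq)^{O(r)}$, where $r=O(w\log(q)\log^8(n)/\eps^3)$. The algorithm does not need a decomposition of the graph.
\end{theorem}

Besides the framework of~\cite{LR16}, we borrow the information-theoretic analysis of conditioning from~\cite{BRS11,RT12}, and random shifts from~\cite{Bak94,Aro98}. Sampling an LP solution down a tree is familiar from bounded treewidth graphs, see~\cite{CKR10,GTW13}. The main new ingredient for Theorem~\ref{thm:main} is to choose the conditioned vertices according to their \emph{depth} in the laminar family, in blocks of geometrically growing length. One application of the chain rule then controls all scales together, and the number of rounds is independent of $n$.

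\section{An Explicit LP Hierarchy for Constraint Satisfaction}

Let $r\ge2$. A solution $\mu\in\SA(r)$ has a variable $\mu_S(z)\ge0$ for every $S\subseteq V$ with $|S|\le r$ and every $z\in[q]^S$. The constraints are $\mu_\emptyset=1$ and
\[
\mu_S(z)=\sum_{a\in[q]}\mu_{S\cup\{v\}}(z,a)\qquad \forall S:\ |S|<r,\quad \forall v\notin S,\quad \forall z\in[q]^S .
\]
Thus the $\mu_S$ are probability distributions with consistent marginals. We set
\[
\val(\mu):=\sum_{uv\in E}\E_{\mu_{uv}}[f_{uv}].
\]
A solution of maximum value can be computed in time $(nq)^{O(r)}$. Every assignment gives a solution, so this value is at least $OPT$.

Any $r$ of the variables $x_v$ have a genuine joint distribution under $\mu$. Hence the entropy $H$ and the mutual information $I$ are well defined, and obey the usual rules, in any statement that involves at most $r$ variables.

If $\mu_S(z)>0$, then \emph{conditioning on $x_S=z$} gives a family $\mu^z$, where $\mu^z_T$ is the law of $x_T$ under $\mu_{S\cup T}$ given $x_S=z$. For $|S|\le r-2$ we measure the remaining \emph{dependence} of two vertices by
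\[
\dep(u,v\mid S):=\E_{z\sim\mu_S}\Big[d_{TV}\big(\mu^z_{uv},\ \mu^z_u\times\mu^z_v\big)\Big],
\]
where $d_{TV}$ is the total variation distance. We need the following standard facts.

\begin{lemma}\label{lem:basic}
Let $\mu\in\SA(r)$ and $|S|\le r-2$.
\begin{enumerate}
\item[a)] One has $\mu^z\in\SA(r-|S|)$, and $\E_{z\sim\mu_S}[\mu^z_T]=\mu_T$ for $|T|\le r-|S|$.
\item[b)] Let $z\sim\mu_S$. If, given $z$, the labels $X_u\sim\mu_u^z$ and $X_v\sim\mu^z_v$ are independent, then $\E[f_{uv}(X_u,X_v)]\ge\E_{\mu_{uv}}[f_{uv}]-\dep(u,v\mid S)$.
\item[c)] One has $\dep(u,v\mid S)\le\sqrt{I(x_u;x_v\mid x_S)/2}$.
\item[d)] For vertices $s_1,\ldots,s_p,v$ with $p<r$, one has $\sum_{i=1}^p I(x_{s_i};x_v\mid x_{s_1},\ldots,x_{s_{i-1}})\le\ln q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is immediate from the definition. Part b) follows from a), since the expectations of a $[0,1]$-valued function under two distributions differ by at most their total variation distance. For c), apply Pinsker's inequality for each $z$ and then Jensen's inequality. By the chain rule, the sum in d) equals $I(x_{s_1},\ldots,x_{s_p};x_v)\le H(x_v)\le\ln q$.
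\end{proof}

\section{An Overview}\label{sec:overview}

We use only one property of our graph classes. A \emph{layout} consists of a bijection $\pi:V\to\{1,\ldots,n\}$ and a \emph{reach} $\ell(v)\in\{0,\ldots,n\}$ for each vertex, such that
\begin{equation}\label{eq:reach}
|\pi(u)-\pi(v)|\le\max\{\ell(u),\ell(v)\}\qquad\forall uv\in E.
\end{equation}
Its \emph{total reach} is $L:=\sum_v\ell(v)$. If we charge each edge to an endpoint of larger reach, then $u$ is charged at most $2\ell(u)$ times. Hence $m\le2L$. Our main technical theorem is the following.

\begin{theorem}\label{thm:technical}
Let $0<\eps\le1$. There is an $r=O(\log(q)/\eps^6)$ such that, given a layout of total reach $L$ and any $\mu\in\SA(r)$, one can find an assignment $x$ with
\[
\val(x)\ge\val(\mu)-\eps L
\]
in time $(nq)^{O(r)}$.
\end{theorem}

With $\ell\equiv n$ this is the familiar additive error $\eps n^2$ for dense instances. More generally, suppose that $G$ is a subgraph of an interval graph with $M$ edges. Order the intervals by their left endpoints, and let $\ell(u)$ be the number of later intervals that meet $u$. This is a layout with $L=M$, so the error is at most $\eps M$.

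Theorem~\ref{thm:main} follows from Theorem~\ref{thm:technical}, applied with $\eps/4$, and the next lemma. Its first half is a well-known observation in connection with bandwidth, compare~\cite{KKM99}.

\begin{lemma}\label{lem:layout}
For a cocomparability graph or a circular-arc graph, a layout with $L\le4m$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We set $\ell(v):=\min\{n,2\deg(v)\}$ and construct $\pi$.

For a cocomparability graph, compute a partial order whose incomparable pairs are the edges~\cite{MS99}, and let $\pi$ be a linear extension. Consider an edge $uv$ and a vertex $y$ with $\pi(u)<\pi(y)<\pi(v)$. If $y$ were adjacent to neither $u$ nor $v$, we would have $u\prec y\prec v$, although $u$ and $v$ are incomparable. Hence $|\pi(u)-\pi(v)|\le\deg(u)+\deg(v)$, which gives~\eqref{eq:reach}.

For a circular-arc graph, compute an arc model with distinct endpoints~\cite{McC03}. Number the arcs $1,\ldots,n$ in the clockwise order of their starting points. If two arcs intersect, then one of them, say $v$, starts inside the other one, $u$. All arcs that start after $u$ and before $v$ also start inside $u$. So the cyclic distance between the numbers of $u$ and $v$ is at most $\deg(u)$. Now let $\pi$ list the arcs in the order $1,n,2,n-1,\ldots$ Cyclically consecutive numbers end up at distance at most $2$, which gives~\eqref{eq:reach}.
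\end{proof}

We turn to Theorem~\ref{thm:technical}. Let $F$ be a rooted forest on the vertex set $V$; it need not be a subgraph of $G$. The \emph{depth} $d(v)$ is the number of vertices on the path from the root to $v$. Thus $v$ has exactly one (proper) ancestor at each of the depths $1,\ldots,d(v)-1$. We call an edge of $G$ \emph{vertical} if one endpoint is an ancestor of the other. We define
\[
\size(F):=\sum_{v\in V}(d(v)-1),
\]
which is the number of ancestor--descendant pairs. The proof rests on two lemmas.

\begin{lemma}\label{lem:forest}
Given a layout of total reach $L$ and $0<\delta\le1$, one can find in time polynomial in $n/\delta$ a forest $F$ with $\size(F)\le2L/\delta$ for which at most $\delta m$ edges are not vertical.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $0<\eta\le\frac12$, $k:=\lceil\ln(q)/\eta^2\rceil$ and $r:=\lceil(k+1)/\eta\rceil$. Given $\mu\in\SA(r)$ and a forest $F$ with $m_0$ non-vertical edges, one can find in time $(nq)^{O(r)}$ an assignment $x$ with
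\[
\val(x)\ge\val(\mu)-m_0-3\eta\cdot\size(F).
\]
\end{lemma}

Let us first check that these imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Take $\delta:=\eps/4$ and $\eta:=\eps^2/48$. Then $r=O(\log(q)/\eps^6)$, and the loss is at most
\[
\delta m+3\eta\cdot\frac{2L}{\delta}\le\frac{\eps L}{2}+\frac{\eps L}{2}.\qedhere
\]
\end{proof}

The algorithm behind the two lemmas has three steps.
\begin{itemize}
\item {\bf Step 1:} We cover the layout with a shifted binary family of intervals. Each vertex is \emph{owned} by an interval that is about $1/\delta$ times longer than its reach. Inclusion of the owning intervals defines the forest $F$.
\item {\bf Step 2:} We cut the range of depths into consecutive \emph{blocks}. A block that starts at depth $t$ has length $\lceil t/k\rceil$. We group the blocks into \emph{layers}, each with at most $r$ consecutive blocks. A vertex belongs to the block and the layer of its depth. A vertical edge is \emph{discarded} if its endpoints are in the same block or in different layers. We make no claim about its payoff.
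\item {\bf Step 3:} In each block we pick one depth at random and call the vertices of that depth \emph{seeds}. Then we label the vertices from top to bottom. Each vertex draws its label from $\mu$, conditioned on the labels of its seed ancestors in the earlier blocks of its layer.
\end{itemize}

To see why this should work, fix a vertex $v$. Its label contains at most $\ln q$ units of information. The seed above $v$ in a block is a random representative of the ancestors of $v$ in that block. If these ancestors are strongly correlated with $v$, then conditioning on the seed uses up a good part of that information. So this can only happen in a few blocks, and each block contains only about a $1/k$ fraction of the ancestors of $v$. The shortest blocks have length one. There, every vertex is a seed and we make no error at all.

\section{Step (1) --- Assigning Vertices to Intervals}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
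Let $\lambda(v)$ be the smallest non-negative integer with $2^{\lambda(v)}\ge\ell(v)/\delta$, and let $h:=\max_v\lambda(v)$. Choose a shift $s\in\{0,\ldots,2^h-1\}$ uniformly at random. For $0\le i\le h$, the \emph{intervals of level $i$} are the sets
\[
\{s+a2^i,\ \ldots,\ s+(a+1)2^i-1\},\qquad a\in\mathbb{Z}.
\]
Together they form a laminar family. The vertex $v$ is owned by the interval $W(v)$ of level $\lambda(v)$ that contains $\pi(v)$.

We declare $u$ to be an ancestor of $v$ if $W(v)\subsetneq W(u)$, or if $W(v)=W(u)$ and $\pi(u)<\pi(v)$. This is a strict partial order. The intervals that contain $W(v)$ form a chain, so the ancestors of $v$ are linearly ordered. Hence the order is the ancestor relation of a forest $F$.

Every descendant of $u$ has its position in $W(u)$. So $u$ has at most $2^{\lambda(u)}-1$ descendants. This number is $0$ if $\lambda(u)=0$, and less than $2\ell(u)/\delta$ otherwise. Summing over $u$ gives $\size(F)\le2L/\delta$ for every shift.

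Now consider an edge $uv$ with $\ell(u)\ge\ell(v)$, and thus $\lambda(u)\ge\lambda(v)$. If $\pi(v)\in W(u)$, then $W(v)\subseteq W(u)$ and the edge is vertical. By~\eqref{eq:reach},
\[
\Pr[\pi(v)\notin W(u)]\le\frac{|\pi(u)-\pi(v)|}{2^{\lambda(u)}}\le\frac{\ell(u)}{2^{\lambda(u)}}\le\delta .
\]
Hence some shift leaves at most $\delta m$ edges non-vertical. We find it by trying all $2^h\le2n/\delta$ shifts.
\end{proof}

\section{Step (3) --- Reducing Dependence}\label{sec:dependence}

In this section and the next two we prove Lemma~\ref{lem:round}. Note that $1/k\le\eta^2/\ln2\le\eta$. The blocks are defined by
\[
t_1:=1,\qquad b_i:=\lceil t_i/k\rceil,\qquad t_{i+1}:=t_i+b_i,\qquad B_i:=\{t_i,\ldots,t_{i+1}-1\}.
\]
Only blocks with $t_i\le n$ are needed. Since $\lceil t/k\rceil=\lfloor(t-1)/k\rfloor+1$, we have
\begin{equation}\label{eq:block}
b_i-1\le\frac{t_i-1}{k}.
\end{equation}
For now, fix any grouping into layers of at most $r$ consecutive blocks. We will choose the grouping in Section~\ref{sec:accounting}.

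\subsection{The Rounding Procedure}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\sc Top-down rounding}\smallskip\hrule\smallskip
{\bf Input:} $\mu\in\SA(r)$, a forest $F$, blocks and layers\\
{\bf Output:} An assignment $X\in[q]^V$\smallskip\hrule
\begin{enumerate}
\item[(1)] For each block $B_i$, independently pick $\zeta_i\in B_i$ uniformly at random. The vertices of depth $\zeta_i$ are seeds.
\item[(2)] For each $v$, let $S(v)$ be the set of seeds that are ancestors of $v$ and lie in the same layer as $v$, but in an earlier block.
\item[(3)] FOR each $v$ in order of increasing depth, use fresh randomness to draw $X_v\sim\mu^z_v$, where we condition on $x_{S(v)}=z:=X_{S(v)}$.
\end{enumerate}
\end{minipage}}
\end{center}

The set $S(v)$ contains exactly one vertex from each earlier block of the layer. In particular $|S(v)|\le r-1$. We first show that the procedure reproduces $\mu$ along the seeds.

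\begin{lemma}\label{lem:law}
Fix the depths $\zeta_i$. The labels of $S(v)\cup\{v\}$ have the joint law $\mu_{S(v)\cup\{v\}}$. They depend only on the randomness that line (3) uses at these vertices.
\end{lemma}
\begin{proof}
Write $S(v)=\{s_1,\ldots,s_p\}$ in order of increasing depth. Then $S(s_i)=\{s_1,\ldots,s_{i-1}\}$ for every $i$. So the labels of $s_1,\ldots,s_p,v$ are drawn one after the other, each from its conditional distribution under $\mu$ given the previous ones.
\end{proof}

This also shows that line (3) only conditions on events of positive probability.

\subsection{The Loss on the Remaining Edges}

We call a vertical edge \emph{kept} if it is not discarded. The \emph{loss} of an edge is $\E_{\mu_{uv}}[f_{uv}]-f_{uv}(X_u,X_v)$.

\begin{lemma}\label{lem:edge}
Fix the depths $\zeta_i$ and let $uv$ be a kept edge in which $u$ is the ancestor. If $u$ is a seed, then the expected loss of $uv$ is $0$. Otherwise it is at most $\dep(u,v\mid S(u))$.
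\end{lemma}
\begin{proof}
The vertex $u$ lies in an earlier block of the layer of $v$. Hence $S(u)\subseteq S(v)$ and $|S(u)|\le r-2$. If $u$ is a seed, then $u\in S(v)$, and $(X_u,X_v)\sim\mu_{uv}$ by Lemma~\ref{lem:law}.

Otherwise $u\notin S(v)$. By Lemma~\ref{lem:law}, $z:=X_{S(u)}$ has the law $\mu_{S(u)}$, and given $z$ we have $X_u\sim\mu_u^z$ and $X_v\sim\mu^z_v$. Moreover $X_v$ does not depend on the randomness used at $u$. So $X_u$ and $X_v$ are independent given $z$, and Lemma~\ref{lem:basic}.b applies.
\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:vertex}
For every vertex $v$, the kept edges between $v$ and its ancestors have a total expected loss of at most $\eta\cdot(d(v)-1)$.
\end{lemma}
\begin{proof}
Let $P$ be the set of indices of those blocks that are in the layer of $v$ and precede the block of $v$. For $i\in P$, let $A_i$ be the set of ancestors of $v$ in block $B_i$, so that $|A_i|=b_i$. Let $s_i\in A_i$ be the seed among them, and put $S_i:=\{s_{i'}:i'\in P,\ i'<i\}$. Then $S(u)=S_i$ for all $u\in A_i$. The seed $s_i$ is uniformly distributed in $A_i$ and independent of $S_i$. Define
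\[
J_i:=\E_\zeta\big[I(x_{s_i};x_v\mid x_{S_i})\big].
\]
Applying Lemma~\ref{lem:basic}.d for each outcome of $\zeta$ gives $\sum_{i\in P}J_i\le\ln q$.

Each $u\in A_i$ is a non-seed with probability $1-1/b_i$, independently of $S_i$. By Lemma~\ref{lem:edge}, the total expected loss on the edges between $v$ and $A_i$ is at most
\[
\Big(1-\frac1{b_i}\Big)\sum_{u\in A_i}\E_\zeta[\dep(u,v\mid S_i)]
=(b_i-1)\cdot\E_\zeta[\dep(s_i,v\mid S_i)]\le(b_i-1)\sqrt{J_i/2}.
\]
On the left we have included the vertices $u$ that are not adjacent to $v$, which only increases the sum. The last step uses Lemma~\ref{lem:basic}.c and Jensen's inequality.

Abbreviate $D:=d(v)-1$. We have $\sum_{i\in P}b_i\le D$, and $b_i-1\le D/k$ for $i\in P$ by~\eqref{eq:block}. Hence $\sum_{i\in P}(b_i-1)^2\le D^2/k$. The Cauchy--Schwarz inequality gives
\[
\sum_{i\in P}(b_i-1)\sqrt{J_i/2}\le\sqrt{\frac{D^2}{k}\cdot\frac{\ln q}{2}}\le\eta D.\qedhere
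\]
\end{proof}

\section{Step (2) --- Accounting for Discarded Edges}\label{sec:accounting}

For an offset $a\in\{0,\ldots,r-1\}$, we start a new layer at $B_1$ and at every block $B_i$ with $i\equiv a\pmod r$. Each layer then has at most $r$ blocks.

\begin{lemma}\label{lem:discard}
For some offset, at most $2\eta\cdot\size(F)$ vertical edges are discarded.
\end{lemma}
\begin{proof}
Choose $a$ uniformly at random and fix a vertex $v$ in block $B_j$. There are two reasons to discard an edge between $v$ and an ancestor $u$.
\begin{enumerate}
\item[(A)] The ancestor $u$ also lies in $B_j$. By~\eqref{eq:block}, the number of such ancestors is at most
\[
b_j-1\le(d(v)-1)/k\le\eta(d(v)-1).
\]
\item[(B)] The ancestor $u$ lies in a different layer. If $u$ is in $B_i$ with $i<j$, this has probability at most $(j-i)/r$. So the expected number of such ancestors is at most
\[
\frac1r\sum_{i<j}b_i(j-i)=\frac1r\sum_{p=2}^{j}\sum_{i<p}b_i=\frac1r\sum_{p=2}^{j}(t_p-1).
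\]
We have $t_{p+1}-1\ge t_p-1+t_p/k\ge(1+\frac1k)(t_p-1)$. By the geometric series, the last sum is at most $(k+1)(t_j-1)$. Since $r\ge(k+1)/\eta$ and $t_j\le d(v)$, the expected number is at most $\eta(d(v)-1)$.
\end{enumerate}
Summing over $v$ proves the claim.
\end{proof}

\section{Conclusion}

We can now finish the proof of Lemma~\ref{lem:round}. We try all $r$ offsets and keep one that satisfies Lemma~\ref{lem:discard}. Every non-vertical or discarded edge loses at most $1$. By Lemma~\ref{lem:vertex}, the kept edges lose at most $\eta\cdot\size(F)$ in expectation. Therefore
\[
\E[\val(X)]\ge\val(\mu)-m_0-3\eta\cdot\size(F).
\]

It remains to remove the randomness. We use the method of conditional expectations, fixing first the depths $\zeta_i$ one by one and then the labels in order of increasing depth. The labels $X_u$ and $X_v$ of an edge are generated from two kinds of data. These are the at most $2r$ depths $\zeta_i$ in the layers of $u$ and $v$, each with at most $n$ possible values, and the labels of the at most $2r$ vertices in $S(u)\cup S(v)\cup\{u,v\}$. So at every stage we can compute the conditional expectation of $f_{uv}(X_u,X_v)$ by enumeration in time $(nq)^{O(r)}$. This proves Lemma~\ref{lem:round}, and with it Theorems~\ref{thm:technical} and~\ref{thm:main}.

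\section{Graphs of Bounded Mim-Width}\label{sec:mim}

For disjoint sets $A,B\subseteq V$, let $G[A,B]$ be the bipartite graph formed by the edges between $A$ and $B$. The graph $G$ has \emph{mim-width at most $w$} if there is a tree of maximum degree $3$ with leaf set $V$ that has the following property. Whenever deleting a tree edge splits the leaves into $(A,B)$, every induced matching of $G[A,B]$ has at most $w$ edges.

We need just one consequence. For any $U\subseteq V$ with $|U|\ge2$, some tree edge leaves at least a third of $U$ on either side. Restricting that split to $U$ gives:
\begin{quote}
$(*)$ \ There is a partition $U=A\,\dot\cup\,B$ with $|A|,|B|\ge|U|/3$ such that every induced matching of $G[A,B]$ has at most $w$ edges.
\end{quote}
We will condition until the two sides of such a partition are nearly independent, and then recurse on both.

\subsection{Reducing Dependence Across a Cut}

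Let $K$ be a bipartite graph on at most $n$ vertices of $V$ in which every induced matching has at most $w$ edges. In this subsection, degrees and neighborhoods refer to $K$. The first lemma says that few edges of $K$ have a small degree product.

\begin{lemma}\label{lem:light}
For every $\theta>0$, at most $16w(\log n+1)\theta$ edges $uv$ of $K$ satisfy $\deg(u)\deg(v)\le\theta$.
\end{lemma}
\begin{proof}
We write each edge with its left endpoint first. Let class $(i,j)$ consist of the edges $uv$ with $2^i\le\deg(u)<2^{i+1}$ and $2^j\le\deg(v)<2^{j+1}$. Say that $uv$ and $u'v'$ \emph{conflict} if $u'\in N(v)$ or $v'\in N(u)$. This relation is symmetric, and pairwise non-conflicting edges form an induced matching.

Within its own class, $uv$ conflicts with at most
\[
\deg(v)\,2^{i+1}+\deg(u)\,2^{j+1}\le8\cdot2^{i+j}
\]
edges, including itself. Choosing non-conflicting edges greedily shows that the class has at most $8w\cdot2^{i+j}$ edges. The edges in the claim lie in classes with $2^{i+j}\le\theta$. For fixed $i$, these classes have at most $16w\theta$ edges in total, and there are at most $\log n+1$ values of $i$.
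\end{proof}

\begin{lemma}\label{lem:cut}
Let $0<\gamma\le1$, $t:=\lceil16w(\log n+1)\ln(q)/\gamma^3\rceil$ and $\mu\in\SA(t+1)$. There is a set $S\subseteq V(K)$ with $|S|<t$ and
\[
\sum_{uv\in E(K)}\dep(u,v\mid S)\le2\gamma\,|E(K)|.
\]
\end{lemma}
\begin{proof}
Let $h:=|E(K)|$; we may assume $h\ge1$. Consider the potential
\[
\Phi(S):=\sum_v\deg(v)\,H(x_v\mid x_S)\in[0,\,2h\ln q].
\]
Adding a vertex $u$ to $S$ decreases $\Phi$ by $\sum_v\deg(v)\,I(x_u;x_v\mid x_S)$. If we choose $u$ with probability $\deg(u)/(2h)$ and count only the terms with $v\in N(u)$, we see that the best choice of $u$ decreases $\Phi$ by at least
\[
\frac1h\sum_{uv\in E(K)}\deg(u)\deg(v)\,I(x_u;x_v\mid x_S).
\]
Start from the empty set and make the best choice $t$ times. One of these steps decreases $\Phi$ by at most $2h\ln(q)/t$. Let $S$ be the set just before that step. Then
\[
\sum_{uv\in E(K)}\deg(u)\deg(v)\,I(x_u;x_v\mid x_S)\le\frac{2h^2\ln q}{t}.
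\]
Set $\theta:=\gamma h/(16w(\log n+1))$. By Lemma~\ref{lem:light}, at most $\gamma h$ edges have $\deg(u)\deg(v)\le\theta$, and each of them has dependence at most $1$. Over all other edges, the mutual informations sum to at most $2h^2\ln(q)/(t\theta)\le2\gamma^2h$. By Lemma~\ref{lem:basic}.c and the Cauchy--Schwarz inequality, their dependences sum to at most $\gamma h$.
\end{proof}

\subsection{Finding the Cuts without a Decomposition}

The algorithm cannot find the partition in $(*)$. Instead it looks for any balanced cut with little dependence across it. We use the following theorem of Leighton and Rao~\cite{LR99}. There are a constant $C\ge1$ and a polynomial time algorithm that takes a graph with $2\le N\le n$ vertices and non-negative edge weights, and returns a cut with at least $N/4$ vertices on either side. The weight of this cut is at most $C\log n$ times the minimum weight of a cut with at least $N/3$ vertices on either side.

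\begin{proof}[Proof of Theorem~\ref{thm:mim}]
Assume $n\ge2$ and $\eps\le1$. Set $D:=\lceil\log_{4/3}n\rceil$ and $\gamma:=\eps/(2CD\log n)$, and take $t$ from Lemma~\ref{lem:cut}. Then $r:=tD+2=O(w\log(q)\log^8(n)/\eps^3)$. We compute an optimum $\mu\in\SA(r)$ and call the following procedure on $(V,\mu)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\sc Recursive rounding}$(U,\mu)$\smallskip\hrule
\begin{enumerate}
\item[(1)] IF $U=\{v\}$, draw $X_v\sim\mu_v$ and return.
\item[(2)] FOR each $S\subseteq U$ with $|S|<t$, give each edge $uv$ of $G[U]$ the weight $\dep(u,v\mid S)$ and run the Leighton--Rao algorithm.
\item[(3)] Keep the set $S$ and the cut $(A,B)$ of smallest weight.
\item[(4)] Draw $z\sim\mu_S$. Recurse independently on $(A,\mu^z)$ and $(B,\mu^z)$.
\end{enumerate}
\end{minipage}}
\end{center}

The recursion has depth at most $D$, and each level uses up fewer than $t$ rounds. So at least $t+1$ rounds are left whenever we reach line (2). There are fewer than $2n$ calls, and the running time is $(nq)^{O(r)}$.

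Lemma~\ref{lem:basic}.a and induction show that a call on $(U,\mu)$ outputs $X_v\sim\mu_v$ for each $v\in U$. Hence, given $z$, the endpoints of an edge between $A$ and $B$ receive independent labels with laws $\mu^z_u$ and $\mu^z_v$. By Lemma~\ref{lem:basic}.b, the expected loss on these edges is at most the weight of the cut. By $(*)$ and Lemma~\ref{lem:cut}, for one of the sets $S$ in line (2) there is a cut of weight at most $2\gamma|E(G[U])|$ with at least $|U|/3$ vertices on either side. So the chosen cut has weight at most
\[
C\log n\cdot2\gamma\,|E(G[U])|=\frac{\eps}{D}\,|E(G[U])|.
\]
The edges inside $A$ or $B$ are passed on, and by Lemma~\ref{lem:basic}.a their expected LP value does not change. The sets $U$ on one level of the recursion are disjoint. Thus each level loses at most $\eps m/D$ in expectation, and $\E[\val(X)]\ge\val(\mu)-\eps m\ge OPT-\eps m$.
\end{proof}

\section{Open problems}

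Theorem~\ref{thm:mim} gives only quasi-polynomial time. We do not know whether Max-Cut has a PTAS on all graphs of bounded mim-width, even if a decomposition is given. For cocomparability graphs, one may ask whether the running time can be improved to $f(\eps)\cdot n^{O(1)}$. Finally, our error is a small fraction of \emph{all} edges, so it gives no approximation ratio for minimizing the number of uncut edges. It would be interesting to know whether that problem also has a PTAS on interval graphs.

\end{document}
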